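\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ztwo}{\mathbb{Z}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MM}{{\cal M}^2}
\newcommand{\lSM}{\lambda_\text{SM}}
\newcommand{\hSM}{h_\text{SM}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\begin{center}
{\large\bf Sharp bounds on the light scalars of Weinberg's potential\\ with spontaneous CP violation}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Parameter scans indicate that Weinberg's $\ztwo\times\ztwo$-symmetric three-Higgs-doublet potential, when it breaks CP spontaneously, usually has neutral scalars below 125~GeV with a sizeable CP-odd component. We derive tree-level inequalities that hold at every point of parameter space. A state below 125~GeV is unavoidable whenever a weighted mean of the doublet self-couplings is less than eleven times the Standard Model value, and the number eleven is optimal. For all couplings allowed by tree-level unitarity, an additional neutral scalar lies below 221.7~GeV in the alignment limit. This bound is also optimal, and it rises only to 226.1~GeV if the gauge coupling of the observed boson is reduced by 7\%. Of the two units of CP-odd content in the spectrum, the three lightest neutral states always carry more than one. The heaviest neutral mass is at least $1+\sqrt2$ times the lightest. The main mass inequalities are proved for any number of doublets.
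\end{abstract}

\section{Introduction}

With more than one Higgs doublet, the vacuum can break CP together with the electroweak symmetry \cite{Lee}. Natural flavour conservation \cite{NFC} is enforced by symmetries that change the signs of individual doublets. If these symmetries are exact, CP violation in the scalar sector takes at least three doublets. The corresponding potential is due to Weinberg \cite{Weinberg}, and Branco \cite{Branco} found its CP-violating vacua for real coefficients.

Plantey, Ogreid, Osland, Rebelo and Solberg \cite{Plantey} scanned these vacua, requiring a Standard Model (SM)-like state $\hSM$ of mass $m_h=125.25$~GeV. Almost all of their points contain lighter neutral states, typically with a large CP-odd admixture. The exceptions, about 0.01\% of the sample, were regarded as fine-tuned. The analysis was extended in Ref.~\cite{OOR}, which classifies the stationary points and imposes further experimental constraints. Such findings depend on how the parameters are sampled. They do not tell us when a lighter state is required, or how heavy the new states can be at the exceptional points.

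The closest analytic result is that of Mir\'o, Nebot and Queiroz \cite{MNQ}, which generalizes work on two doublets \cite{Nebot,Nierste}. In any real multi-doublet model with spontaneous CP violation and perturbative couplings, they showed that one charged and two additional neutral states have masses at most of order $v=246$~GeV. Their argument does not fix the coefficient of $v$. Models with softly broken non-abelian symmetries were explored further in Ref.~\cite{Camacho}. In Weinberg's potential all masses are of order $v$ or below from the outset, so the coefficient is what matters. We determine it here.

We consider $N\geq3$ doublets, with a real potential that is invariant under each sign change $\phi_i\to-\phi_i$. With $x_i=\phi_i^\dagger\phi_i$, it reads
\begin{equation}\label{Eq:pot}
V=\sum_i\bigl(-m_{ii}x_i+\lambda_{ii}x_i^2\bigr)
+\sum_{i<j}\Bigl\{\lambda_{ij}x_ix_j+\lambda'_{ij}|\phi_i^\dagger\phi_j|^2
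+\lambda''_{ij}\bigl[(\phi_i^\dagger\phi_j)^2+\text{h.c.}\bigr]\Bigr\}.
\end{equation}
All couplings are taken symmetric in their indices. Weinberg's potential is the case $N=3$, where $\lambda''_{23},\lambda''_{13},\lambda''_{12}$ are the $\lambda_1,\lambda_2,\lambda_3$ of Ref.~\cite{Plantey}. The vacuum expectation values (vevs) are $v_ie^{i\theta_i}/\sqrt2$, with $\sum_iv_i^2=v^2$. The results are governed by a single combination of couplings, which we compare with its SM counterpart:
\begin{equation}
\hat\lambda=\frac{1}{v^2}\sum_i\lambda_{ii}v_i^2,\qquad
\lSM=\frac{m_h^2}{2v^2}\simeq0.1296 .
\end{equation}

Let the neutral states $h_1,\dots,h_{2N-1}$ have masses $m_1\leq\dots\leq m_{2N-1}$. Our basic result is that in a CP-violating vacuum
\begin{equation}\label{Eq:main}
m_1^2+\dots+m_N^2+8\,m_1m_2\leq2\hat\lambda v^2 .
\end{equation}
Without the term $8m_1m_2$, this would be a bound of the familiar type relating masses to quartic couplings \cite{LQT,LW}. The extra term is caused by the complex vacuum.

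Denote by $\kappa$ the $\hSM WW$ coupling in units of its SM value. For three doublets we shall prove the following.

{\it At tree level, every CP-violating minimum of the real Weinberg potential without massless scalars has these properties:
\begin{enumerate}
\item If $\hat\lambda<11\lSM$, at least one neutral state is lighter than $m_h$. If $\hat\lambda\leq3\lSM$, at least two are. Neither threshold can be raised.
\item If tree-level unitarity holds, a neutral state other than $\hSM$ lies below $226.1$~GeV for $|\kappa|\geq0.93$. For $|\kappa|=1$ the least upper bound on its mass is
\[
\sqrt{\frac{4\pi v^2}{15}-\frac{m_h^2}{10}}\simeq221.7~\text{GeV}.
\]
\item The spectrum is split, with $m_4m_5\geq(1+\sqrt2)^2\,m_1m_2$. The constant is optimal.
\item The CP-odd fractions of $h_1$, $h_2$ and $h_3$ add up to more than one. This too is optimal.
\end{enumerate}}

The range $|\kappa|\geq0.93$ is the one used in Ref.~\cite{Plantey}. Optimality refers to the constraints of that scan: boundedness from below, perturbativity, unitarity, the SM-like state, and charged masses above 80~GeV.

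Section~\ref{sect:general} establishes the structure of the neutral mass-squared matrix, and section~\ref{sect:ineq} derives the mass inequalities. The SM-like state is introduced in section~\ref{sect:SM}, and the CP-odd content is treated in section~\ref{sect:CP}. We conclude in section~\ref{sect:concl}. Appendix~\ref{sect:family} constructs the potentials that prove optimality.

\section{General properties of the complex vacua}
\label{sect:general}

We expand the neutral components as
\begin{equation}
\phi_i^0=\frac{e^{i\theta_i}}{\sqrt2}(v_i+\zeta_i),\qquad \zeta_i=\eta_i+i\chi_i .
\end{equation}
Throughout, the vacuum is a charge-conserving stationary point such that
\begin{itemize}
\item[(a)] $v_i>0$ for all $i$,
\item[(b)] $\sin(2\theta_i-2\theta_j)\neq0$ for some $i,j$,
\item[(c)] the $2N-1$ physical neutral states have positive masses squared.
\end{itemize}
If (b) fails, the vacuum is invariant under CP combined with sign changes of the doublets. For $N=3$, the only CP-violating stationary point that violates (a) has a massless scalar \cite{OOR}. The assumptions therefore cover all the minima referred to in the Introduction. The vacuum need not be the global minimum.

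\subsection{The minimization conditions}

Put $s_i=(\phi_i^0)^2$. On neutral field configurations the phase-sensitive part of $V$ is $\sum_{i\neq j}\lambda''_{ij}s_i^*s_j$, and the remainder depends only on the $x_i=|s_i|$. Stationarity with respect to $\theta_i$ says that $\langle s_i\rangle^*\sum_{j\neq i}\lambda''_{ij}\langle s_j\rangle$ is real. Hence
\begin{equation}
A_{ij}=\lambda''_{ij}\quad(i\neq j),\qquad
A_{ii}=-\frac{1}{\langle s_i\rangle}\sum_{j\neq i}\lambda''_{ij}\langle s_j\rangle
\end{equation}
defines a {\it real} symmetric matrix. It annihilates $\langle s\rangle$ by construction, and therefore also the complex conjugate:
\begin{equation}\label{Eq:null}
A\langle s\rangle=0,\qquad A\langle s\rangle^*=0 .
\end{equation}
For $N=3$ this is a form of Branco's triangle condition \cite{Branco}. The idea of obtaining a second null vector from the conjugate vacuum appears in Ref.~\cite{MNQ}. There it is applied to the quadratic part of the potential, with the quartic couplings treated as a perturbation. Here it is applied to the quartic part, without approximation.

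On neutral configurations we now have $V=-\sum_im_{ii}x_i+x^T\Lambda x+s^\dagger As$, with
\begin{equation}
\Lambda_{ii}=\lambda_{ii}-A_{ii},\qquad
\Lambda_{ij}=\tfrac12(\lambda_{ij}+\lambda'_{ij})\quad(i\neq j).
\end{equation}
The term $s^\dagger As$ is stationary at the vacuum by Eq.~(\ref{Eq:null}). Since all $v_i>0$, the other terms must be stationary as a function of $x$. Writing $\delta x=x-\langle x\rangle$ and $\delta s=s-\langle s\rangle$, we obtain the exact expression
\begin{equation}\label{Eq:exact}
V-\langle V\rangle=\delta x^T\Lambda\,\delta x+\delta s^\dagger A\,\delta s .
\end{equation}

\subsection{The neutral mass-squared matrix}

To first order, $\delta x_i=v_i\eta_i$ and $\delta s_i=v_ie^{2i\theta_i}\zeta_i$. The mass term in Eq.~(\ref{Eq:exact}) is thus $\frac12Q$, where
\begin{equation}\label{Eq:Q}
Q(\eta,\chi)=\eta^TR\eta+\zeta^\dagger H\zeta,\qquad
R_{ij}=2v_iv_j\Lambda_{ij},\qquad
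H_{ij}=2v_iv_jA_{ij}e^{2i(\theta_j-\theta_i)} .
\end{equation}
By Eq.~(\ref{Eq:null}), the Hermitian matrix $H$ has the null vectors
\begin{equation}
\bv=(v_1,\dots,v_N)^T,\qquad
\mathbf n=(v_1e^{-4i\theta_1},\dots,v_Ne^{-4i\theta_N})^T .
\end{equation}
Assumption (b) says precisely that they are linearly independent.

Write $H=D+iB$, with $D$ real symmetric and $B$ real antisymmetric. Both annihilate $\bv$. The Goldstone boson is the direction $\chi\propto\bv$, so the physical fields are $\eta\in\mathbb R^N$ and $\chi\in\bv^\perp$. On this space the mass-squared matrix is
\begin{equation}\label{Eq:M}
\MM=\begin{pmatrix}R+D&B^T\\ B&D\end{pmatrix}.
\end{equation}
The $A_{ii}$ cancel in the trace of the upper block:
\begin{equation}\label{Eq:trace}
\tr(R+D)=2\sum_iv_i^2(\Lambda_{ii}+A_{ii})=2\hat\lambda v^2 .
\end{equation}

By (c), $D$ is positive definite on $\bv^\perp$. Taking its inverse there, we define
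\begin{equation}
T=-D^{-1}B:\ \mathbb R^N\to\bv^\perp,\qquad T\bv=0 .
\end{equation}
This matrix measures the mixing between the $\eta$ and $\chi$ fields. In terms of it,
\begin{equation}\label{Eq:square}
Q(\eta,\chi)=\eta^T(R+D)\eta+\chi^TD(\chi-2T\eta).
\end{equation}

Let $\sigma_1\geq\dots\geq\sigma_N\geq0$ be the singular values of $T$. The central fact is that the mixing can never be small:
\begin{equation}\label{Eq:sigma}
\sigma_1\sigma_2\geq1 .
\end{equation}
To see this, subtract from $\mathbf n$ its component along $\bv$. The result is a non-zero null vector $p+iq$ of $H$, with real $p,q\in\bv^\perp$. The real and imaginary parts of $(D+iB)(p+iq)=0$ are $Dp=Bq$ and $Dq=-Bp$, that is,
\begin{equation}
Tp=q,\qquad Tq=-p .
\end{equation}
So $p$ and $q$ are linearly independent, and $T$ maps the plane they span to itself with determinant one. The largest factor by which $T$ can multiply an area is $\sigma_1\sigma_2$, which proves Eq.~(\ref{Eq:sigma}).

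\subsection{The case of three doublets}
\label{sect:three}

For $N=3$ the plane spanned by $p$ and $q$ is all of $\bv^\perp$, and so $\sigma_1\sigma_2=1$. As a check, this is equivalent to the identity $\MM_{44}\MM_{55}-(\MM_{45})^2=(\MM_{25})^2$, which the Higgs-basis matrix elements in Appendix~A of Ref.~\cite{Plantey} satisfy.

Having two null vectors, $H$ now has rank one:
\begin{equation}\label{Eq:rankone}
\zeta^\dagger H\zeta=\mu^2|u^\dagger\zeta|^2,\qquad u^\dagger u=1,\quad u^\dagger\bv=0,\qquad \mu^2=\tr D>0 .
\end{equation}
Because $D$ is positive definite, the real-linear map $\chi\mapsto u^\dagger\chi$ from $\bv^\perp$ to $\mathbb C$ is injective, and hence bijective. For every $\eta$, some $\chi$ therefore makes (\ref{Eq:rankone}) vanish. By Eq.~(\ref{Eq:square}), the minimum of $Q$ at fixed $\eta$ is at $\chi=T\eta$. It follows that
\begin{equation}\label{Eq:R}
Q(\eta,T\eta)=\eta^TR\eta .
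\end{equation}
In particular, $R$ is positive definite.

\section{Mass inequalities}
\label{sect:ineq}

We shall use Ky Fan's minimum principle \cite{Fan}: an orthogonal projector $P_k$ of rank $k$ satisfies $\tr(\MM P_k)\geq m_1^2+\dots+m_k^2$. A positive semidefinite matrix $W$ with eigenvalues $w_1\geq w_2\geq\dots$ can be written as $\sum_k(w_k-w_{k+1})P_k$, with $w_{2N}=0$. Therefore
\begin{equation}\label{Eq:Fan}
\tr(\MM W)\geq\sum_kw_km_k^2 .
\end{equation}

\subsection{A sum rule}

Equation~(\ref{Eq:square}) shows that $Q(\eta,2T\eta)=Q(\eta,0)$. Each purely scalar fluctuation thus has a partner with the same energy, but in general with a larger norm. Define
\begin{equation}
Y\eta=(\eta,2T\eta),\qquad W=YY^T .
\end{equation}
Then $Y^T\MM Y=R+D$, and Eq.~(\ref{Eq:trace}) becomes the sum rule
\begin{equation}\label{Eq:sumrule}
\tr(\MM W)=2\hat\lambda v^2 .
\end{equation}
The non-zero eigenvalues of $W$ are those of $Y^TY=1+4T^TT$, namely $1+4\sigma_k^2$ for $k=1,\dots,N$. From Eq.~(\ref{Eq:Fan}),
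\begin{equation}
2\hat\lambda v^2\geq\sum_{k=1}^Nm_k^2+4\sigma_1^2m_1^2+4\sigma_2^2m_2^2
\geq\sum_{k=1}^Nm_k^2+8\sigma_1\sigma_2\,m_1m_2 .
\end{equation}
Together with Eq.~(\ref{Eq:sigma}), this proves Eq.~(\ref{Eq:main}).

For $N=3$ there is a second inequality, which is the stronger one when $m_1\ll m_2$. By Eq.~(\ref{Eq:R}), the same argument with $T$ in place of $2T$ gives $\tr R\geq m_1^2+m_2^2+m_3^2$. The projector on the $\chi$ fields gives $\tr D\geq m_1^2+m_2^2$. Adding the two,
\begin{equation}\label{Eq:second}
2m_1^2+2m_2^2+m_3^2\leq2\hat\lambda v^2\qquad(N=3).
\end{equation}

\subsection{The splitting of the spectrum}

By Eq.~(\ref{Eq:square}), the map $\rho(\eta,\chi)=(\eta,2T\eta-\chi)$ leaves $Q$ invariant. With ${\cal M}$ the positive square root of $\MM$, we can then write $\rho={\cal M}^{-1}\Omega{\cal M}$ with $\Omega$ orthogonal. Consequently $\rho$ multiplies areas by at most $m_{2N-1}m_{2N-2}/(m_1m_2)$.

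On the other hand, choose orthonormal singular vectors with $Tp_k=\sigma_kq_k$, $k=1,2$. The two planes spanned by $(p_k,0)$ and $(0,q_k)$ are mutually orthogonal. On each of them $\rho$ acts as
\begin{equation}
\begin{pmatrix}1&0\\2\sigma_k&-1\end{pmatrix},
\end{equation}
whose larger singular value is $\sigma_k+\tau_k$, with $\tau_k=\sqrt{1+\sigma_k^2}$. Note that $\tau_1\tau_2\geq2\sqrt{\sigma_1\sigma_2}\geq2$. Some area is therefore multiplied by
\begin{equation}
(\sigma_1+\tau_1)(\sigma_2+\tau_2)\geq\bigl(\sqrt{\sigma_1\sigma_2}+\sqrt{\tau_1\tau_2}\bigr)^2\geq(1+\sqrt2)^2 .
\end{equation}
Comparing the two estimates, we find
\begin{equation}\label{Eq:split}
m_{2N-2}\,m_{2N-1}\geq(1+\sqrt2)^2\,m_1m_2,\qquad\text{hence}\quad m_{2N-1}\geq(1+\sqrt2)\,m_1 .
\end{equation}
No restriction on the size of the couplings has been used.

\section{Consequences of an SM-like state}
\label{sect:SM}

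The coupling of a neutral state to $WW$ or $ZZ$, in SM units, is its component along the unit vector $e=(\bv/v,0)$. We denote the normalized eigenvector of $\hSM$ by $o$, so that $\kappa=e^To$.

\subsection{States below 125 GeV}

Equation~(\ref{Eq:main}) implies $(N+8)m_1^2\leq2\hat\lambda v^2$. For $N=3$, Eq.~(\ref{Eq:second}) implies $3m_2^2<2\hat\lambda v^2$. Thus, for any $\kappa$,
\begin{subequations}\label{Eq:thresholds}
\begin{align}
\hat\lambda<(N+8)\lSM\quad&\Longrightarrow\quad m_1<m_h, \label{Eq:thr1}\\
\hat\lambda\leq3\lSM\quad&\Longrightarrow\quad m_2<m_h\qquad(N=3). \label{Eq:thr2}
\end{align}
\end{subequations}
Appendix~\ref{sect:family} shows that both thresholds are optimal for $N=3$.

This gives the fine-tuning noted in Ref.~\cite{Plantey} a form that does not depend on sampling. For $\hSM$ to be the lightest of the five states, the self-couplings must average at least $11\lSM\simeq1.43$. In the alignment limit, the other quartic terms must nevertheless leave a net coupling of only $\lSM$ along the vacuum direction.

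The splitting (\ref{Eq:split}) constrains the two extreme orderings. If $h_1=\hSM$, then $m_5>302$~GeV. If $h_5=\hSM$, then $m_1<52$~GeV, so that the decay $\hSM\to h_1h_1$ is kinematically open.

\subsection{The lightest additional state}

Let $m_*$ be the smallest mass among the neutral states other than $\hSM$, and suppose that $m_*\geq m_h$. As quadratic forms,
\begin{equation}
\MM\geq m_h^2\,\mathbf 1+(m_*^2-m_h^2)(\mathbf 1-oo^T).
\end{equation}
The sum rule (\ref{Eq:sumrule}) then gives
\begin{equation}\label{Eq:step}
2\hat\lambda v^2\geq m_h^2\tr W+(m_*^2-m_h^2)\bigl(\tr W-o^TWo\bigr),
\end{equation}
where $\tr W\geq N+4\sigma_1^2+4\sigma_2^2\geq N+8$.

Since $T\bv=0$, we have $We=e$. The largest eigenvalue of $W$ is $1+4\sigma_1^2$, and so
\begin{equation}
o^TWo\leq\kappa^2+(1-\kappa^2)(1+4\sigma_1^2).
\end{equation}
Using Eq.~(\ref{Eq:sigma}) once more,
\begin{equation}
\tr W-o^TWo\geq N-1+4\kappa^2\sigma_1^2+4\sigma_2^2\geq N-1+8|\kappa| .
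\end{equation}
Inserting these estimates in Eq.~(\ref{Eq:step}), we conclude that {\it either $m_*<m_h$, or}
\begin{equation}\label{Eq:mstar}
m_*^2\leq m_h^2+\frac{2\hat\lambda v^2-(N+8)m_h^2}{N-1+8|\kappa|}.
\end{equation}

We impose tree-level unitarity as in Refs.~\cite{Plantey,Bento}: all eigenvalues of the high-energy $2\to2$ scattering matrices must be less than $8\pi$ in modulus. For any $N$, one of these matrices has $6\lambda_{ii}$ on its diagonal. Hence $\lambda_{ii}<4\pi/3$ (Eq.~(3.4) of Ref.~\cite{Bento}), and
\begin{equation}\label{Eq:unit}
2\hat\lambda v^2<\frac{8\pi v^2}{3}<32.4\,m_h^2 .
\end{equation}
The resulting bounds are listed in table~\ref{Table:bounds}. For $N\geq25$, Eqs.~(\ref{Eq:thr1}) and (\ref{Eq:unit}) force a state below $m_h$.

\begin{table}[htb]
\caption{Upper bounds on $m_*$ [GeV] from Eqs.~(\ref{Eq:mstar}) and (\ref{Eq:unit}), rounded upwards.}
\label{Table:bounds}
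\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $N=3$ & $N=4$ & $N=5$\\
\hline
$|\kappa|=1$ & 221.7 & 211.4 & 202.4\\
$|\kappa|\geq0.93$ & 226.1 & 215.0 & 205.4\\
\hline
\end{tabular}
\end{center}
\end{table}

For $N=3$ and $|\kappa|=1$, Eq.~(\ref{Eq:mstar}) reads
\begin{equation}\label{Eq:aligned}
m_h^2+10\,m_*^2\leq2\hat\lambda v^2 .
\end{equation}
Appendix~\ref{sect:family} attains equality for every $\hat\lambda$ in $[11\lSM,4\pi/3)$, with all the unitarity conditions satisfied. The aligned bound is therefore the best possible, and the supremum of $m_*$ over $|\kappa|\geq0.93$ lies between 221.6 and 226.1~GeV. For comparison, Eq.~(\ref{Eq:main}) without the term $8m_1m_2$ would allow $m_*$ to reach 495~GeV.

\subsection{The range of validity when $h_1=\hSM$}

The threshold $11\lSM$ is large enough to limit the energy range of the three-doublet model. In this subsection only, we apply the tree-level relations to the running couplings at the scale $E=v$ and evolve these at one loop. With natural flavour conservation, the evolution is that of the two-doublet model \cite{review}, summed over the other doublets:
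\begin{align}
16\pi^2\frac{d\lambda_{ii}}{d\ln E}={}&24\lambda_{ii}^2-3(3g^2+g'^2)\lambda_{ii}
+\tfrac38(3g^4+2g^2g'^2+g'^4)\nonumber\\
&+\sum_{j\neq i}\bigl[\lambda_{ij}^2+(\lambda_{ij}+\lambda'_{ij})^2+4(\lambda''_{ij})^2\bigr]
+2\sum_fN_c^f\,y_f^2(2\lambda_{ii}-y_f^2).
\end{align}
The last sum runs over the fermions coupled to $\phi_i$, with $N_c^f$ colours. Between $v$ and 7~TeV the gauge couplings satisfy $3(3g^2+g'^2)<4.3$. We assume that $y_f^2\leq2.85$ over this range, which excludes a small vev for the doublet coupled to the top quark.

If no neutral state is lighter than $m_h$, some $\lambda_{ii}$ starts at or above $11\lSM>1.425$. While it exceeds $1.425$, the right-hand side is at least $24\lambda_{ii}^2-4.3\lambda_{ii}>0$. The coupling therefore grows, and it reaches $4\pi/3$ at a scale obeying
\begin{equation}
\ln\frac Ev\leq\frac{16\pi^2}{4.3}\left[\ln\Bigl(1-\frac{4.3}{24\lambda}\Bigr)\right]_{\lambda=11\lSM}^{\lambda=4\pi/3}<3.34 .
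\end{equation}
Under these assumptions, {\it a model whose running couplings respect unitarity up to 7~TeV must contain a neutral scalar lighter than $m_h$.}

\section{CP-odd content of the light states}
\label{sect:CP}

We now take $N=3$. Let $(\eta^{(i)},\chi^{(i)})$ be the normalized eigenvector of $h_i$. We define its CP-odd fraction by
\begin{equation}
f_i=|\chi^{(i)}|^2,\qquad\sum_{i=1}^5f_i=2 .
\end{equation}
In the notation of Ref.~\cite{Plantey}, $f_i=O_{i4}^2+O_{i5}^2$. It never exceeds the measure $1-O_{i1}^2$ used there, so our lower bounds hold for that measure too.

The fraction $f_i$ is directly related to the Yukawa couplings. A fermion that couples only to $\phi_k$ has scalar and pseudoscalar couplings to $h_i$ proportional to the real and imaginary parts of $Z_i^{(k)}=\eta_k^{(i)}+i\chi_k^{(i)}$. With $\alpha_i^{(k)}=\arg Z_i^{(k)}$,
\begin{equation}\label{Eq:Yuk}
f_i=\sum_k|Z_i^{(k)}|^2\sin^2\alpha_i^{(k)},\qquad\sum_k|Z_i^{(k)}|^2=1 .
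\end{equation}

\subsection{The three lightest states}

As a real quadratic form, (\ref{Eq:rankone}) is $\mu^2$ times an orthogonal projector of rank two. Since $R$ is positive definite, $\MM$ has at least two eigenvalues not smaller than $\mu^2$, so $m_5\geq m_4\geq\mu$. Moreover, $\sum_if_im_i^2=\tr D=\mu^2$. Therefore
\begin{equation}
\mu^2(f_4+f_5)\leq f_4m_4^2+f_5m_5^2=\mu^2-\sum_{i\leq3}f_im_i^2 .
\end{equation}
This gives $f_4+f_5\leq1$. The sum on the right is then strictly positive, and we obtain
\begin{equation}\label{Eq:f}
f_1+f_2+f_3>1 .
\end{equation}

The CP-odd fraction of $\hSM$ is at most $1-\kappa^2$. If $\hSM$ is among the three lightest states, the other two, $h_a$ and $h_b$, must satisfy
\begin{equation}\label{Eq:fab}
f_a+f_b>\kappa^2 .
\end{equation}
For $|\kappa|\geq0.93$ one of them has $f>0.43$. By Eq.~(\ref{Eq:Yuk}), one of its phases $\alpha^{(k)}$ is then more than $40^\circ$ away from a purely scalar coupling.

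When $\hSM$ is $h_3$, $h_4$ or $h_5$, Eqs.~(\ref{Eq:f}) and (\ref{Eq:fab}) show that the states below it have a total CP-odd fraction above $\kappa^2$.

\subsection{A single state below $\hSM$}

It remains to consider $h_2=\hSM$, where the bound (\ref{Eq:fab}) might be met by $h_3$ alone. We show that $h_1$ still cannot be purely scalar.

Let $o_1=(\eta,\chi)$ be the eigenvector of $h_1$. The lower row of Eq.~(\ref{Eq:M}) gives $(1-m_1^2D^{-1})\chi=T\eta$. Since $D\geq m_1^2$ on $\bv^\perp$, it follows that
\begin{equation}
|\chi|\geq|T\eta|\geq\sigma_2|\eta_\perp|=|\eta_\perp|/\sigma_1,
\end{equation}
where $\eta_\perp$ is the part of $\eta$ orthogonal to $\bv$. Orthogonality of $o_1$ and $o$ implies $(e^To_1)^2\leq1-\kappa^2$. Hence $|\eta_\perp|^2\geq\kappa^2-f_1$, and
\begin{equation}\label{Eq:f1a}
\sigma_1^2f_1\geq\kappa^2-f_1 .
\end{equation}

Next, $o_1^TWo_1=|\eta+2T^T\chi|^2\leq(\sqrt{1-f_1}+2\sigma_1\sqrt{f_1})^2$, while $\tr W\geq3+4\sigma_1^2$. All states but $h_1$ have mass at least $m_h$, so the sum rule (\ref{Eq:sumrule}) yields
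\begin{equation}\label{Eq:f1b}
\frac{2\hat\lambda v^2}{m_h^2}\geq\tr W-o_1^TWo_1\geq2+\Bigl(2\sigma_1\sqrt{1-f_1}-\sqrt{f_1}\Bigr)^2 .
\end{equation}
Suppose that $|\kappa|\geq0.93$ and $f_1\leq0.08$. Equation~(\ref{Eq:f1a}) gives $\sigma_1>3.13$, and the bracket in Eq.~(\ref{Eq:f1b}) exceeds $5.7$. The right-hand side then exceeds 34, contradicting Eq.~(\ref{Eq:unit}). Thus, for $h_2=\hSM$ and $|\kappa|\geq0.93$, unitarity requires
\begin{equation}
f_1>0.08 .
\end{equation}
We do not claim that this last constant is optimal.

\section{Conclusions}
\label{sect:concl}

In a CP-violating vacuum of Weinberg's real potential, the mixing between scalar and pseudoscalar fields obeys the lower bound (\ref{Eq:sigma}), whatever the couplings. This splits the neutral spectrum and places more than half of the CP-odd content in the three lightest states.

The states below 125~GeV seen in the scans of Refs.~\cite{Plantey,OOR} are unavoidable for $\hat\lambda<11\lSM$. At stronger coupling they can be avoided, but unitarity then still requires an additional neutral scalar below 226.1~GeV for $|\kappa|\geq0.93$. Excluding additional neutral scalars up to that mass would exclude these vacua altogether, fine-tuned points included.

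The mass bounds are tree-level statements, and loop corrections may be appreciable near the unitarity limit. They rely on exact $\ztwo$ symmetries and do not cover softly broken models. They are independent of the Yukawa sector, and so of how a complex quark mixing matrix is generated. For $N>3$, or away from alignment, we have not shown that Eq.~(\ref{Eq:mstar}) is optimal. Nor have the examples of the appendix been confronted with diphoton, flavour or dipole-moment data. Such data can only lower the largest allowed value of $m_*$.

\appendix
\section{A solvable family of potentials}
\label{sect:family}

\subsection{Vacuum and masses}

Let $e_a=(-2,1,1)/\sqrt6$ and $e_b=(0,1,-1)/\sqrt2$, and put $(a_1,a_2,a_3)=a\,(-2\cos2\theta,1,1)$ with $a>0$ and $\sin4\theta\neq0$. For positive $r_a$, $r_b$ and $\gamma_{ij}$, consider
\begin{align}\label{Eq:family}
V={}&\lSM\Bigl(\sum_ix_i-\frac{v^2}{2}\Bigr)^2
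+\frac{3}{2v^2}\bigl[r_a(e_a\cdot x)^2+r_b(e_b\cdot x)^2\bigr]\nonumber\\
&+\Bigl\|\sum_ia_i\phi_i\phi_i^T\Bigr\|^2
+\sum_{i<j}\gamma_{ij}\bigl(x_ix_j-|\phi_i^\dagger\phi_j|^2\bigr),
\end{align}
where $\|S\|^2=\tr S^\dagger S$. The third term equals $\sum_{i,j}a_ia_j(\phi_i^\dagger\phi_j)^2$, so $V$ has the form (\ref{Eq:pot}) up to a constant. For $\gamma_{12}=\gamma_{13}$ it is a special case of the model in Appendix~B of Ref.~\cite{Plantey}. Its fully permutation-symmetric members are $S_4$-invariant potentials, whose complex vacuum is well known \cite{IN}.

Every term of Eq.~(\ref{Eq:family}) is non-negative, and all of them vanish at
\begin{equation}
v_1=v_2=v_3=v/\sqrt3,\qquad(\theta_1,\theta_2,\theta_3)=(0,\theta,-\theta).
\end{equation}
The potential is thus bounded from below, and this point is a global minimum. The last term contributes $\frac{v^2}{6}\sum_{i<j}\gamma_{ij}|\phi_i^+-\phi_j^+|^2$ to the charged mass term, with the phases $e^{i\theta_i}$ factored out of the doublets. Both charged masses squared are therefore at least $\frac12v^2\min\gamma_{ij}$.

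In the neutral sector, put $h=\bv\cdot\eta/v$, $\eta_a=e_a\cdot\eta$, and so on. Expansion gives
\begin{equation}
Q=m_h^2h^2+r_a\eta_a^2+r_b\eta_b^2+(c_a\eta_a-c_b\chi_b)^2+(c_b\eta_b+c_a\chi_a)^2,
\end{equation}
with $c_a=2av\cos2\theta$ and $c_b=(2/\sqrt3)\,av\sin2\theta$. The field $h$ is an exactly aligned state of mass $m_h$. The other four states come from the blocks
\begin{equation}\label{Eq:blocks}
\begin{pmatrix}r_a+c_a^2&-c_ac_b\\-c_ac_b&c_b^2\end{pmatrix},\qquad
\begin{pmatrix}r_b+c_b^2&c_ac_b\\c_ac_b&c_a^2\end{pmatrix},
\end{equation}
and $2\hat\lambda v^2=m_h^2+r_a+r_b+c_a^2+c_b^2$. Any positive values of $c_a^2$ and $c_b^2$ can be reached. For $c_a^2=c_b^2$ we take $\theta=\pi/3$, so that all $a_i=a$ and $c_a^2=a^2v^2$.

\subsection{Unitarity conditions}

For the potential (\ref{Eq:pot}) with $N=3$, the complete conditions \cite{Bento} are that the following be less than $8\pi$ in modulus:
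\begin{itemize}
\item the eigenvalues of three symmetric $3\times3$ matrices, whose (diagonal, off-diagonal) entries are $(2\lambda_{ii},2\lambda''_{ij})$, $(2\lambda_{ii},\lambda'_{ij})$ and $(6\lambda_{ii},2\lambda_{ij}+\lambda'_{ij})$;
\item the numbers $\lambda_{ij}\pm\lambda'_{ij}$, $\lambda_{ij}\pm2\lambda''_{ij}$ and $\lambda_{ij}+2\lambda'_{ij}\pm6\lambda''_{ij}$.
\end{itemize}
If all couplings are less than one in modulus, row sums bound all these quantities by 12, and unitarity holds.

\subsection{The threshold $11\lSM$ and the largest $m_*$}

For $m\geq m_h$, put $t=m^2/v^2\geq2\lSM$ and choose
\begin{equation}
r_a=r_b=3m^2,\qquad c_a^2=c_b^2=2m^2,\qquad\gamma_{ij}=6t-4\lSM .
\end{equation}
Each block (\ref{Eq:blocks}) has trace $7m^2$ and determinant $6m^4$. The neutral masses are therefore
\begin{equation}
m_h,\quad m,\quad m,\quad\sqrt6\,m,\quad\sqrt6\,m,
\end{equation}
and $2\hat\lambda v^2=m_h^2+10m^2$. This is equality in Eq.~(\ref{Eq:aligned}). At $m=m_h$ it is also equality in Eq.~(\ref{Eq:main}), with $\hat\lambda=11\lSM$ and no state below $m_h$.

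The couplings are
\begin{equation}
\lambda_{ii}=5t+\lSM,\qquad\lambda_{ij}=3t-2\lSM,\qquad\lambda'_{ij}=-2\lambda_{ij},\qquad\lambda''_{ij}=2t .
\end{equation}
The third scattering matrix is $30t+6\lSM=6\hat\lambda$ times the identity. The remaining eigenvalues, in the order listed above, are
\begin{gather}
18t+2\lSM,\quad6t+2\lSM;\qquad-2t+10\lSM,\quad16t-2\lSM;\nonumber\\
-3t+2\lSM,\quad9t-6\lSM;\qquad7t-2\lSM,\quad-t-2\lSM;\\
3t+6\lSM,\quad-21t+6\lSM .\nonumber
\end{gather}
Since $\lSM\leq t/2$, none exceeds $21t$ in modulus. Unitarity thus holds exactly when $\hat\lambda<4\pi/3$, that is, for $m^2<4\pi v^2/15-m_h^2/10$. In this range all couplings are below $6t<4\pi$ in modulus, and the charged masses are at least $\sqrt2\,m_h$.

\subsection{The other optimal constants}

Here we take $\gamma_{ij}=\frac12$, which puts the charged masses at or above 123~GeV.

First let $c_a^2=r_b=(1+\epsilon)m_h^2$ and $r_a=c_b^2=\delta$, with $\epsilon,\delta>0$. As $\delta\to0$, one eigenvalue of the blocks (\ref{Eq:blocks}) tends to zero and three tend to $(1+\epsilon)m_h^2$. Only one state is then lighter than $m_h$, while $\hat\lambda\to(3+2\epsilon)\lSM$. For $\epsilon,\delta\to0$ the couplings approach values with $\lambda_{ii}=3\lSM$, $|\lambda_{ij}|\leq\frac12+2\lSM$ and $|\lambda''_{ij}|\leq\lSM$, so unitarity holds. The threshold in Eq.~(\ref{Eq:thr2}) therefore cannot be raised.

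Next let $c_a^2=c_b^2=m_h^2$ and $r_a=r_b=r$, with $0<r\leq2m_h^2$. Then $\lambda_{ii}\leq7\lSM<1$, $|\lambda_{ij}|\leq\frac12+2\lSM$ and $\lambda''_{ij}=2\lSM$, so unitarity holds again. At $r=2m_h^2$ each block has eigenvalues $(2\pm\sqrt2)m_h^2$, which is equality in Eq.~(\ref{Eq:split}). As $r\to0$ we have $h_3=\hSM$ and $f_1,f_2\to\frac12$, so the left-hand side of Eq.~(\ref{Eq:f}) tends to one.

\subsection{CP violation}

For equal $\gamma_{ij}$, the bosonic sector conserves CP combined with $\phi_2\leftrightarrow\phi_3$ \cite{Plantey}. We finally remove this symmetry. An arbitrarily small change of the $\gamma_{ij}=-\lambda'_{ij}$ makes the three numbers
\begin{equation}
z_i=2\lambda_{ii}+\sum_{j\neq i}\lambda'_{ij}
\end{equation}
distinct. It leaves the vacuum, the neutral mass-squared matrix and $\hat\lambda$ unchanged, and it preserves the strict unitarity inequalities.

Write the quartic potential as $\frac12Z_{abcd}(\phi_a^\dagger\phi_b)(\phi_c^\dagger\phi_d)$, so that $\sum_cZ_{accb}=z_a\delta_{ab}$. If $\phi\to U\phi^*$ is a symmetry of $V$, the unitary matrix $U$ commutes with $\operatorname{diag}(z_1,z_2,z_3)$ and is hence diagonal. Since all $\lambda''_{ij}\neq0$, its entries obey $U_{ii}^*U_{jj}=\pm1$. Invariance of $\langle\phi_1^\dagger\phi_2\rangle$ would then require $e^{2i\theta}=\pm1$, which is excluded.

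The perturbed vacua thus violate every CP symmetry of the potential. All the optimality statements of the Introduction hold within the class of CP-violating global minima.

\end{document}
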